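\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ba}{\backslash}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dep}{dep}

\title[Local mixing of all orders]{Local mixing of all orders on abelian and nilpotent covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

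\begin{document}

\begin{abstract}
We prove an infinite volume version of Mozes' theorem on mixing of all orders. For a rank one simple Lie group $G$ and a nilpotent cover $\Gamma\ba G$ of a compact quotient, we determine the asymptotics of $\int\psi_1(xg_1)\cdots\psi_k(xg_k)\,dx$ for every $k$, as $g_1,\dots,g_k\in G$ move apart in an arbitrary manner. On a $\Z^d$-cover the rate is the power $-d/2$ of a determinant of Gromov products. In particular, the horocycle flow on such a cover is locally mixing of all orders. The main estimate holds uniformly over all discrete subgroups $\Gamma<G$. It also shows that a multiple recurrence property characterizes the discrete subgroups of full critical exponent.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation.}
Let $\tilde X$ be a rank one symmetric space of non-compact type, scaled to have maximal sectional curvature $-1$. Let $G$ be the identity component of its isometry group and $D$ its volume entropy. Fix $o\in\tilde X$. For a discrete subgroup $\Gamma<G$ and an invariant measure $dx$ on $\Gamma\ba G$, the correlations of order $k$ are
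$$I(g_1,\dots,g_k;\psi_1,\dots,\psi_k):=\int_{\Gamma\ba G}\psi_1(xg_1)\cdots\psi_k(xg_k)\,dx .$$
We abbreviate this to $I(g;\psi)$, and write $g\to\infty$ if $\min_{i\ne j}d(g_io,g_jo)\to\infty$.

Marcus \cite{Ma} proved Sinai's conjecture that the horocycle flow is mixing of all orders, and Mozes \cite{Mo} extended this to the action of the whole group.

\begin{thm}[Mixing of all orders]\label{mozes}
If $\Gamma$ is a lattice and $dx$ is a probability measure, then $I(g;\psi)\to\prod_i\int\psi_i\,dx$ as $g\to\infty$, for all $\psi_i\in C_c(\Gamma\ba G)$.
\end{thm}

Bj\"orklund, Einsiedler and Gorodnik \cite{BEG} made this effective, and deduced that a lattice contains approximate copies of all large configurations.

In infinite volume all correlations tend to zero. Oh and Pan \cite{OP} proposed to renormalize them, and proved the following for $k=2$.

\begin{thm}[Local mixing]\label{op}
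Let $\Gamma\ba G$ be a $\Z^d$-cover of a compact quotient of volume one. There is $\sigma>0$ such that the frame flow $a_t$ satisfies
$$\lim_{t\to\infty}(2\pi\sigma t)^{d/2}\int\psi_1(xa_t)\psi_2(x)\,dx=\int\psi_1\,dx\int\psi_2\,dx\qquad(\psi_i\in C_c(\Gamma\ba G)).$$
\end{thm}

This has been refined to full asymptotic expansions (\cite{DNP}, \cite{FR}, \cite{CLM}), and multiple recurrence of the geodesic flow on abelian covers was studied in \cite{AN}. In these works the points $g_io$ lie on one geodesic. We obtain the counterpart of Theorem \ref{mozes} itself, with no restriction on the position of the points. To our knowledge, no such result was known for any quotient of infinite volume.

\subsection{Local mixing of all orders.}
\begin{dfn}
The $G$-action on $\Gamma\ba G$ is \emph{locally mixing of order $k$} if there is a positive function $Z$ on $G^k$ such that $I(g;\psi)/Z(g)\to\prod_i\int\psi_i\,dx$ as $g\to\infty$, for all $\psi_i\in C_c(\Gamma\ba G)$.
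\end{dfn}

The function $Z$ will depend on the shape of the configuration. A \emph{marked tree} is a finite metric tree $\cT$ with distinct marked vertices $z_1,\dots,z_k$, whose unmarked vertices have degree at least $3$. It has fewer than $2k$ edges. We say that it \emph{$C_0$-approximates} $g$ if
$$|d_\cT(z_i,z_j)-d(g_io,g_jo)|\le C_0\quad\text{for all }i,j.$$
By Gromov's lemma \cite[Ch.~2]{GH}, such a tree exists with $C_0$ depending only on $G$ and $k$.

Let $\Gamma$ be torsion-free, and let $\Delta\ge0$ be the Laplacian of $X=\Gamma\ba\tilde X$. Let $p_t(x,y)$ be the kernel of $e^{-t\Delta/D}$, lifted to $\Gamma\ba G$ and taken with respect to $dx$. Writing $\ell(e)$ for the length of an edge, set
$$Z(\cT):=\int\prod_{e=\{v,w\}}p_{\ell(e)}(y_v,y_w)\prod_{v\text{ unmarked}}dy_v ,$$
where every $y_{z_i}$ is the identity coset $x_0\in\Gamma\ba G$. A \emph{cut} is a set of $k-1$ edges whose removal leaves one marked vertex in each component. Put
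$$W(\cT):=\sum_{F\text{ cut}}\ \prod_{e\in F}\ell(e).$$

\begin{thm}[Local mixing of all orders]\label{main}
Suppose that $X$ has injectivity radius bounded below and is quasi-isometric to a finitely generated nilpotent group of growth degree $d\ge1$. Then the $G$-action on $\Gamma\ba G$ is locally mixing of all orders. More precisely, fix $k$, $C_0$ and $\psi_1,\dots,\psi_k\in C_c(\Gamma\ba G)$. If $g\to\infty$ and $\cT$ $C_0$-approximates $g$, then
$$\frac1{Z(\cT)}\int_{\Gamma\ba G}\psi_1(xg_1)\cdots\psi_k(xg_k)\,dx\ \longrightarrow\ \prod_{i=1}^k\int\psi_i\,dx,$$
and $Z(\cT)\asymp W(\cT)^{-d/2}$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The hypothesis holds for every infinite regular cover of a closed manifold $\Gamma_0\ba\tilde X$ with virtually nilpotent deck group. Periodicity is not needed: it also holds, with $d=1$, for doubly degenerate hyperbolic $3$-manifolds of bounded geometry.
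\item No relation among the distances $d(g_io,g_jo)$ is assumed.
\item For $k=2$ we get local mixing on nilpotent covers of a compact base, with the exponent expected in \cite[Remark 1.9]{OP}. That case uses only section 4, and the substance of the theorem is the case $k\ge3$. See \cite{Ka} for heat kernels and closed geodesics on nilpotent covers.
\end{enumerate}
\end{rmk}

\subsection{Abelian covers and the horocycle flow.}
Denote the Gromov product by $(p|q)_x=\frac12(d(x,p)+d(x,q)-d(p,q))$.

\begin{thm}\label{ab}
Let $\Gamma_0<G$ be a torsion-free cocompact lattice of covolume one, and let $\Gamma<\Gamma_0$ be normal with quotient $\Z^d$. Then, as $g\to\infty$,
$$\det\Big[(g_io\,|\,g_jo)_{g_1o}\Big]_{2\le i,j\le k}^{\,d/2}\cdot I(g;\psi)\ \longrightarrow\ \frac1{(2\pi\sigma)^{d(k-1)/2}}\prod_{i=1}^k\int\psi_i\,dx$$
for all $\psi_i\in C_c(\Gamma\ba G)$, where $\sigma$ is the constant of Theorem \ref{op}.
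\end{thm}

For $g_i=a_{t_i}$ with $t_1<\dots<t_k$, the determinant is $\prod(t_{i+1}-t_i)$. In general the rate is not a product of two-point rates, as the horocycle flow shows.

\begin{cor}\label{horo}
In Theorem \ref{ab}, let $G=\operatorname{PSL}_2(\R)$ and $u_t=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. Then
$$\lim_{t\to\infty}(2\pi\sigma\log t)^{d(k-1)/2}\int\psi_1(xu_t)\psi_2(xu_{2t})\cdots\psi_k(xu_{kt})\,dx=k^{-d/2}\prod_{i=1}^k\int\psi_i\,dx .$$
\end{cor}

\subsection{Configurations in a discrete orbit.}
The qualitative form of \cite[Corollary 1.3]{BEG} extends to the groups above, although their orbits have density zero.

\begin{cor}\label{conf}
Let $\Gamma$ be as in Theorem \ref{main}. For all $k$ and $\epsilon>0$ there is $L$ such that any $k$ points of $\tilde X$ at mutual distance at least $L$ are carried by some element of $G$ into the $\epsilon$-neighborhood of $\Gamma o$.
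\end{cor}

Oh and Pan also treat covers of convex cocompact manifolds of infinite volume, for which the critical exponent $\delta$ of $\Gamma$ is smaller than $D$. The next theorem shows that local mixing of all orders always fails for these. It also gives a positive result for every group with $\delta=D$.

\begin{thm}\label{star}
For a torsion-free discrete subgroup $\Gamma<G$, the following are equivalent:
\begin{enumerate}
\item $\delta=D$;
\item for every $k$ and all distinct geodesic rays $\xi_1,\dots,\xi_k$ issuing from $o$, there is $R$ such that, for all $t_1,\dots,t_k\ge0$, some element of $G$ carries $o,\xi_1(t_1),\dots,\xi_k(t_k)$ into the $R$-neighborhood of $\Gamma o$.
\end{enumerate}
Moreover, given the rays, there is $\epsilon>0$ such that their property in (2) holds whenever $\delta>D-\epsilon$. In that case the limit set of $\Gamma$ contains a $G$-translate of $\{\xi_1(\infty),\dots,\xi_k(\infty)\}$.
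\end{thm}

We do not obtain asymptotics for general groups with $\delta=D$, such as those of arbitrary amenable covers.

\subsection{Discussion of the proof.}
A configuration with many long branches is rigid: the $\dim G$ parameters of $x$ cannot steer the branches independently. So the Markov structure used in \cite{OP} does not apply. The method of \cite{BEG} needs a spectral gap to absorb the exponentially large derivatives of products of translates, and $L^2(\Gamma\ba G)$ has no gap.

Our main tool is Theorem \ref{leaf}, which holds for every discrete $\Gamma$. If $g_1o$ is the tip of a branch of length $L$, then translating $\psi_1$ alone by a horospherical element changes $I(g;\psi)$ by at most $e^{-cL}$ times a power of the diameter. As in \cite{Ma}, \cite{Mo} and \cite{BEG}, we average along a unipotent subgroup and use induction on $k$. However, we never compare an average with a constant. Instead, the horospherical average of a function at the tip of a branch is a function of bounded complexity one step further down the branch. The induction thus shortens branches, until either $g_1o$ is the outermost point or two other points merge.

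Shortening all the branches writes $I(g;\psi)$ as an integral over a tree of a product of doubly stochastic kernels. The error is smaller than any power of the diameter. Each kernel is then compared with the heat kernel.

\subsection{Organization.}
Section 2 contains the notation and two averaging lemmas. Horospherical invariance is proved in section 3, and matrix coefficients are compared with the heat kernel in section 4. We prove Theorem \ref{main} in section 5, its consequences in section 6, and Theorem \ref{star} in section 7.

\section{Averaging operators}

\subsection{Set-up and notations.}
Let $K$ be the stabilizer of $o$, and let $a_t=\exp(tH)$ be a one-parameter group of transvections for which $a_to$ is a unit speed geodesic. Its centralizer $M$ in $K$ is connected. Let $\fg_j$, $|j|\le2$, be the $j$-eigenspace of $\ad H$ in $\fg=\operatorname{Lie}(G)$, so that $D=\dim\fg_1+2\dim\fg_2$. Let $N$ and $N^-$ be the subgroups with Lie algebras $\fn=\fg_{-1}\oplus\fg_{-2}$ and $\fn^-=\fg_1\oplus\fg_2$. Thus $a_tna_{-t}\to1$ as $t\to+\infty$ for $n\in N$. Fix an $\Ad K$-invariant norm on $\fg$ and put $|g|=d(o,go)$.

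Test functions are real-valued. We write $(g\psi)(x)=\psi(xg)$, so that $I(g;\psi)=\int\prod_ig_i\psi_i$. This is unchanged if all $g_i$ are multiplied on the left by the same element, or if one pair $(g_i,\psi_i)$ is replaced by $(g_ih,h^{-1}\psi_i)$.

For $\psi\in C_c^\infty(\Gamma\ba G)$, let $S(\psi)$ be the sum of the $L^1$ and $L^\infty$ norms of $\psi$ and of its derivatives along a basis of $\fg$. Then $|I(g;\psi)|\le\prod S(\psi_i)$, and for $1\le p\le\infty$,
$$S(\psi\phi)\ll S(\psi)S(\phi),\qquad S(g\psi)\ll\|\Ad g\|S(\psi),\qquad\|\exp(Y)\psi-\psi\|_p\ll\|Y\|S(\psi).$$
Also $\|\Ad g\|\ll e^{2|g|}$. In sections 2 and 3, the subgroup $\Gamma$ is an arbitrary discrete subgroup, and \emph{no constant depends on $\Gamma$ or on the normalization of $dx$}. The letters $c,C$ denote positive constants which may change from line to line.

The \emph{depth} of $p\in\tilde X$ behind $g\in G$ is the increasing limit
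$$\dep_g(p):=\lim_{t\to+\infty}(p\,|\,ga_{-t}o)_{go}.$$
We have $\dep_g(p)\le d(go,p)$ and $\dep_{ga_{-1}}(p)\ge\dep_g(p)-1$. Since $na_to\mapsto t$ is the Busemann function of the ray $a_{-t}o$,
\begin{equation}\label{depth}
\dep_1(na_to)=\tfrac12\big(d(o,na_to)-t\big)\qquad(n\in N).
\end{equation}

\subsection{Horospherical averages.}
Fix a probability density $\rho\in C_c^\infty(N)$, and define
$$\sT\psi:=\int_N\rho(n)\,na_1\psi\,dn .$$

\begin{lem}\label{T}
For $m\ge1$ we have $\sT^m\psi=\int\rho_m(n)\,na_m\psi\,dn$, where the probability densities $\rho_m$ are supported in a fixed compact set. Moreover $S(\sT^m\psi)\ll S(\psi)$, uniformly in $m$.
\end{lem}
\begin{proof}
The density $\rho_m$ is the convolution of $\rho$ with its images under the contractions $n\mapsto a_jna_{-j}$, $1\le j<m$. Hence the $\rho_m$ have uniformly bounded supports and $C^1$ norms. For $Y\in\fg$, write $\Ad(n^{-1})Y=Y_1(n)+Y_2(n)$ with $Y_1(n)\in\fn$ and $Y_2(n)\in\fg_0\oplus\fn^-$. Then
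$$Y\sT^m\psi=\int\rho_m(n)\,nY_1(n)a_m\psi\,dn+\int\rho_m(n)\,na_m\big(\Ad(a_{-m})Y_2(n)\big)\psi\,dn .$$
Integrate by parts in the first term. In the second, $\Ad(a_{-m})Y_2(n)$ is bounded.
\end{proof}

\subsection{Unipotent averages.}
Fix a non-zero $V\in\fg_{-2}$, or $V\in\fg_{-1}$ if $\fg_{-2}=0$. Then $V$ is central in $\fn$. Complete it to an $\mathfrak{sl}_2$-triple $(V,H_0,V^-)$ with $H_0=[V,V^-]\in\R H$ and $[H_0,V]=2V$. The weights of $H_0$ on $\fg$ lie in $[-2,2]$, and $\fn$ is the sum of the positive weight spaces. Hence $\fn\subset[V,\fg]$, and $u_s:=\exp(sV)$ satisfies $\|\Ad u_s\|\ll1+s^2$.

Fix a smooth even probability density $\chi$ supported in $[-1,1]$. For $R\ge1$, let $\sA_R:=\int\chi(s)u_{Rs}\,ds$, a self-adjoint operator. The following estimates are quantitative forms of the Mautner phenomenon.

\begin{lem}\label{maut}
Let $S(\psi)\le1$ and $\phi=\exp(Y)\psi-\psi$, where $Y\in\fn$ and $\|Y\|\le1$.
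\begin{enumerate}
\item We have $\|\sA_R\phi\|_2\ll R^{-1/4}$.
\item If $Y\in\R V$, $|s|\ge1$ and $R\ge s^8$, then $\|\sA_R(\phi\cdot u_s\phi)\|_2\ll|s|^{-1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $\phi=Y\psi'$ with $\psi'=\int_0^1\exp(rY)\psi\,dr$, and $Y=[V,Y']$ with $\|Y'\|\ll1$. As $[V,Y]=0$, we have $s\,u_sY=u_sY'-Y'u_s$. Therefore
$$s\la u_s\phi,\phi\ra=\la u_sY'\psi',\phi\ra+\la u_s\psi',Y'\phi\ra=O(1).$$
Averaging over $s$ gives $\|\sA_R\phi\|_2^2\ll R^{-1/2}$.

(2) From $\Ad(u_{-r})V^-=V^--rH_0-r^2V$ we get
$$u_rH_0=-r\,u_rV+r^{-1}(u_rV^--V^-u_r).$$
Hence, for $v,w\in C_c^\infty(\Gamma\ba G)$,
$$\la u_rH_0v,w\ra=-r\frac{d}{dr}\la u_rv,w\ra+O\Big(\frac{S(v)S(w)}{1+|r|}\Big);$$
for $|r|\le1$ this holds trivially. Integrate against $R^{-1}(\chi*\chi)(r/R)$, and integrate by parts. This gives
\begin{equation}\label{Hder}
|\la\sA_R^2H_0v,w\ra|\ll\|v\|_2\|w\|_2+R^{-1/2}S(v)S(w).
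\end{equation}
Now write $\phi=V\psi'$ with $S(\psi')\ll1$, and put $w=\phi\cdot u_s\phi$ and $v=\phi\cdot u_s\psi'$. Since $H_0u_s=u_s(H_0+2sV)$,
$$2s\,w=H_0v-H_0\phi\cdot u_s\psi'-\phi\cdot u_sH_0\psi'.$$
The last two terms, as well as $v$ and $w$, have bounded $L^2$ norms, while $S(v)S(w)\ll s^4$. So \eqref{Hder} yields $\la\sA_R^2w,w\ra\ll|s|^{-1}$.
\end{proof}

\section{Horospherical invariance at the tip of a branch}

For $g\in G^k$, we put $o_i=g_io$ and $\Lambda=1+\max_{i,j}d(o_i,o_j)$.

\begin{thm}\label{leaf}
For each $k\ge2$ there are $c,C>0$, depending only on $G$ and $k$, with the following property. If $\dep_{g_1}(o_i)\ge L$ for all $i\ge2$, then for all $Y\in\fn$ and $\psi_i\in C_c^\infty(\Gamma\ba G)$,
\begin{equation}\label{inv}
\big|I(g;\exp(Y)\psi_1-\psi_1,\psi_2,\dots,\psi_k)\big|\le C(1+\|Y\|)^5\Lambda^Ce^{-cL}\prod_{i=1}^kS(\psi_i).
\end{equation}
\end{thm}

We begin with two observations. First, a bound of the form \eqref{inv} for $\|Y\|\le1$ implies the same bound for all multiples of $Y$. Indeed, with $m=\lceil\|Y\|\rceil$ and $n=\exp(Y/m)$, we have $\exp(Y)-1=\sum_{j<m}(n-1)n^j$ and $\|\Ad n^j\|\ll(1+\|Y\|)^4$.

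Second, call the replacement of $(g_i,\psi_i)$ by $(g_ia_{-1},\sT\psi_i)$ a \emph{pruning step} at $i$. Since
$$g_ia_{-1}\sT\psi_i=g_i\int\rho(n)\,(a_{-1}na_1)\psi_i\,dn,$$
the resulting change in $I$ is controlled by the left side of \eqref{inv} for the index $i$, with $Y$ bounded.

\subsection{The outermost point.}
\begin{lem}\label{top}
Let $k\ge3$, and assume Theorem \ref{leaf} for $k-1$ points. Suppose that $o_k=g_1a_{-b}o$ with $b>0$, that $d(o_i,o_k)\le b$ for all $i$, and that $d(o_i,o_1)\ge L$ for all $i\ge2$. Then \eqref{inv} holds.
\end{lem}
\begin{proof}
We may assume that $S(\psi_i)\le1$, $g_1=1$, $g_k=a_{-b}$, and $g_i=n_ia_{t_i}$ with $n_i\in N$. The Busemann function is $1$-Lipschitz and equals $-b$ at $o_k$, so $t_i\le0$. As $V$ is central in $\fn$, it follows that
$$u_sg_i=g_iu_{s_i}\quad\text{with }|s_i|\le|s|\text{ and }|s_k|\le e^{-L}|s|.$$
By \eqref{depth} we also have $\dep_1(o_i)\ge L/2$ for $i\ge2$. Let $\phi=\exp(Y)\psi_1-\psi_1$ with $\|Y\|\le1$.

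\smallskip\noindent{\bf Step 1: $Y\in\R V$.}
Put $\Psi=\phi\prod_{1<i<k}g_i\psi_i$. For $Q\ge1$ we have $\|\sA_Qg_k\psi_k-g_k\psi_k\|_2\ll Qe^{-L}$. Hence
$$|\la\Psi,g_k\psi_k\ra|\ll\|\sA_Q\Psi\|_2+Qe^{-L},\qquad\|\sA_Q\Psi\|_2^2\ll\frac1Q\int_{-2Q}^{2Q}|\la u_s\Psi,\Psi\ra|\,ds .$$
The integrand is a correlation of order $k-1$:
$$\la u_s\Psi,\Psi\ra=I(g_1,\dots,g_{k-1};\Theta_1,\dots,\Theta_{k-1}),$$
where $\Theta_1=\phi\cdot u_s\phi$ and $\Theta_i=\psi_i\cdot u_{s_i}\psi_i$ for $i\ge2$. Here $S(\Theta_i)\ll Q^2$, while the $L^2$ and $L^\infty$ norms of the $\Theta_i$ are bounded.

By Theorem \ref{leaf} for $k-1$ points, we may replace $\Theta_1$ by $\sA_R\Theta_1$ with $R=(2Q)^8$, at a cost $O(Q^C\Lambda^Ce^{-cL})$. The Cauchy--Schwarz inequality and Lemma \ref{maut}(2) then give
$$|\la u_s\Psi,\Psi\ra|\ll(1+|s|)^{-1/2}+Q^C\Lambda^Ce^{-cL}.$$
Thus $|\la\Psi,g_k\psi_k\ra|\ll Q^{-1/4}+Q^C\Lambda^Ce^{-cL}$. Taking $Q$ to be a small power of $e^L$ proves \eqref{inv} for $Y\in\R V$.

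\smallskip\noindent{\bf Step 2: general $Y$.}
Apply Step 1 with $\phi$ in place of $\psi_1$. It shows that replacing $\phi$ by $\sA_R\phi$ changes $I(g;\phi,\psi_2,\dots,\psi_k)$ by $O(R^5\Lambda^Ce^{-cL})$. After this replacement the correlation is $O(R^{-1/4})$, by Lemma \ref{maut}(1). Take $R$ to be a small power of $e^L$.
\end{proof}

\subsection{Proof of Theorem \ref{leaf}.}
We may assume that $L$ is large, $S(\psi_i)\le1$, $\|Y\|\le1$ and $g_1=1$. Put $\phi=\exp(Y)\psi_1-\psi_1$.

By comparison with the hyperbolic plane, the angle $\theta$ at $o$ between $[o,p]$ and $[o,q]$ satisfies $\sin(\theta/2)\le e^{-(p|q)_o}$. So $[o,o_k]$ makes an angle $O(e^{-L})$ with the ray $a_{-t}o$. Hence $o_k=\kappa a_{-b}o$ for some $b\ge L$ and some $\kappa\in K$ within $O(e^{-L})$ of the identity. Replacing $g_1$ by $\kappa$ changes the correlation by $O(e^{-L})$. After a left translation we may therefore assume that
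\begin{equation}\label{aligned}
g_1=1,\qquad g_k=a_{-b},\qquad(o_i|o_k)_o\ge L'\quad(i\ge2),
\end{equation}
where $L'=L-O(1)$ by Gromov hyperbolicity.

If $k=2$, the correlation equals $\la\psi_1,(\exp(-Y)-1)a_{-b}\psi_2\ra=O(e^{-b})$, as required.

Let $k\ge3$, and suppose that the theorem holds for $k-1$ points with exponent $c_0\le1$. Put $\eta=c_0/4$. For $1<i<k$, multiply $g_i$ on the right by an element of $K$, and modify $\psi_i$ accordingly, so that the ray $g_ia_{-t}o$, $t\ge0$, passes through $o_k$. We repeatedly perform a pruning step at an index $1<i<k$ which maximizes $d(o_i,o_k)$, as long as both of the following hold:
\begin{enumerate}
\item[(a)] the points $o_2,\dots,o_k$ are at mutual distance at least $\eta L$;
\item[(b)] $d(o_i,o_k)>b$ for some $1<i<k$.
\end{enumerate}

Each step moves $o_i$ one unit along $[o_i,o_k]$, and this does not decrease $(o_i|o_k)_o$. So \eqref{aligned} is preserved, and $d(o,o_i)\ge\dep_1(o_i)\ge L'$ throughout. There are at most $k\Lambda$ steps, and the diameter stays below $2\Lambda$. The norms $S$ of the test functions stay bounded, by Lemma \ref{T}.

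At each step, Lemma \ref{top} applies with $i$ in the role of the first index and $\eta L$ in the role of $L$. The whole procedure therefore changes the correlation by $O(\Lambda^Ce^{-cL})$. It does not affect $g_1$ or $\phi$.

When the procedure stops, (a) or (b) fails. If (b) fails, Lemma \ref{top} applies to the index $1$ and finishes the proof. If (a) fails, then $|g_i^{-1}g_j|<\eta L$ for some distinct $i,j\ge2$. We merge these two points by writing
$$g_i\psi_i\cdot g_j\psi_j=g_i(\psi_i\cdot g_i^{-1}g_j\psi_j),\qquad S(\psi_i\cdot g_i^{-1}g_j\psi_j)\ll e^{2\eta L}.$$
The induction hypothesis now bounds the correlation by $O(\Lambda^Ce^{2\eta L-c_0L'})=O(\Lambda^Ce^{-c_0L/2})$. \qed

\medskip
A pruning step at the index $1$ decreases depths by at most one. Summing the errors of $m$ steps and using Lemma \ref{T}, we obtain:

\begin{cor}\label{prune}
Let $L\ge0$ and $m\in\mathbb N$. If $\dep_{g_1}(o_i)\ge L+m$ for all $i\ge2$, then replacing $(g_1,\psi_1)$ by $(g_1a_{-m},\sT^m\psi_1)$ changes $I(g;\psi)$ by $O(\Lambda^Ce^{-cL}\prod_iS(\psi_i))$.
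\end{cor}

\section{Matrix coefficients and the heat kernel}

We need a form of local mixing for test functions with very large derivatives. The argument follows the classical use of the Casimir equation by Harish-Chandra and Ratner \cite{Ra}.

\subsection{Reduction to $K$-invariant functions.}
Let $\Gamma$ be torsion-free and discrete. Let $\Omega$ be the Casimir operator, normalized so that $\Omega=-\Delta$ on $L^2(\Gamma\ba G)^K=L^2(X)$. It is essentially self-adjoint, and its spectral projections commute with $G$. For suitable bases $Y_j$ of $\fn$ and $Y_j^-$ of $\fn^-$,
\begin{equation}\label{cas}
\Omega=H^2+DH+\Omega_M+2\sum_jY_jY_j^-,
\end{equation}
where $\Omega_M\ge0$ is the Laplacian of $M$. Let $\Pi_K$ and $\Pi_M$ be the averaging operators over $K$ and $M$.

Almost every $\kappa\in K$ can be written uniquely as $\kappa=n\,a_{s(\kappa)}\,m\,n^-$ with $n\in N$, $m\in M$ and $n^-\in N^-$. Let $K_T$ be the set of $\kappa$ with $|s(\kappa)|\le T$ and $\|\log n\|,\|\log n^-\|\le e^T$. The factors are continuous semialgebraic functions of $\kappa$ off a proper subvariety. By the \L ojasiewicz inequality, $K-K_T$ has measure $O(e^{-c_1T})$ for some $c_1>0$. Hence, for $0\le\alpha\le c_1/2$,
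$$\mathbf c(\alpha):=\int_Ke^{-\alpha s(\kappa)}\,d\kappa=1+O(\alpha),$$
and $\mathbf c(\alpha)$ is bounded below.

Let $\alpha(\lambda)$ be the smaller root of $\alpha(D-\alpha)=\lambda$. Fix $0<\lambda_1<D^2/4$ with $\alpha(\lambda_1)\le c_1/2$. Let $\mathcal H_1$ be the subrepresentation generated by $1_{[0,\lambda_1]}(\Delta)L^2(X)$, and let $E$ be the orthogonal projection onto it. On $\mathcal H_1$, both $\lambda:=-\Omega$ and $\alpha:=\alpha(\lambda)$ are bounded non-negative operators commuting with $G$. On $L^2(X)$ we have $E=1_{[0,\lambda_1]}(\Delta)$.

Since $\Delta\ge\lambda_1$ on the $K$-fixed vectors of $\mathcal H_1^\perp$, this representation has no almost invariant vectors. By the theorem of Cowling and Katok--Spatzier (\cite{Cow}, \cite{KS}; see \cite[\S1.1]{BEG}), there are $c>0$ and $l\in\mathbb N$ such that
\begin{equation}\label{gap}
|\la a_tv,w\ra|\ll e^{-ct}\|v\|_{(l)}\|w\|_{(l)}\qquad(t\ge0)
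\end{equation}
for smooth $v,w\in\mathcal H_1^\perp$. Here $\|\cdot\|_{(l)}$ is the $L^2$-Sobolev norm of order $l$. We take $l$ sufficiently large.

\begin{lem}\label{ode}
For smooth vectors $v,w\in L^2(\Gamma\ba G)$ and $0\le\tau\le t$,
$$\la a_tv,w\ra=\la e^{-(t-\tau)\alpha}a_\tau\Pi_MEv,w\ra+O(e^{-c\tau}\|v\|_{(l)}\|w\|_{(l)}).$$
\end{lem}
\begin{proof}
By \eqref{gap} we may assume that $v,w\in\mathcal H_1$. Write $v=\sum_bv_b$ with $\Omega_Mv_b=bv_b$. Then $v_0=\Pi_Mv$ and $\sum_b(1+b)\|v_b\|_{(1)}\ll\|v\|_{(l)}$. Let $\alpha_b,\alpha_b'$ be the roots of $x^2-Dx+\lambda+b$, regarded as functions of $\lambda$, with $0\le\Re\alpha_b\le D/2\le\Re\alpha'_b$. By \eqref{cas},
$$(H+\alpha_b')(H+\alpha_b)v_b=-2\sum_jY_jY_j^-v_b .$$
Move $Y_j$ past $a_s$ and onto $w$. For any function $F$ of $\lambda$ and $s\ge0$, we get
$$|\la Fa_s(H+\alpha_b')(H+\alpha_b)v_b,w\ra|\ll\|F\|_\infty e^{-s}\|v_b\|_{(1)}\|w\|_{(1)} .$$
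Integrate the derivative of $r\mapsto e^{-(s-r)\alpha_b'}a_r(H+\alpha_b)v_b$ over $[0,s]$. As $\Re\alpha_b'\ge1/2$,
$$|\la Fa_s(H+\alpha_b)v_b,w\ra|\ll\|F\|_\infty e^{-s/4}(1+b)\|v_b\|_{(1)}\|w\|_{(1)} .$$
Now use the identity
$$a_tv_b=e^{-(t-\tau)\alpha_b}a_\tau v_b+\int_\tau^te^{-(t-s)\alpha_b}a_s(H+\alpha_b)v_b\,ds .$$
For $b=0$ it gives the main term. For $b>0$, $\Re\alpha_b$ is bounded below by a positive constant. The same identity with $\tau=0$ then shows that these terms contribute $O(e^{-ct}\|v\|_{(l)}\|w\|_{(l)})$ in total.
\end{proof}

\begin{prop}\label{sph}
For $0\le2\tau\le t$, put $F(\lambda)=\mathbf c(\alpha(\lambda))^{-1}e^{-(t-2\tau)\alpha(\lambda)}$ if $\lambda\le\lambda_1$, and $F(\lambda)=0$ otherwise. Then
$$\la a_tv,w\ra=\la F(\Delta)\,\Pi_Ka_\tau v,\ \Pi_Ka_{-\tau}w\ra+O(e^{-c\tau}\|v\|_{(l)}\|w\|_{(l)}).$$
\end{prop}
\begin{proof}
Normalize $\|v\|_{(l)}=\|w\|_{(l)}=1$. The main term equals $\int_K\la a_\tau\kappa a_\tau FEv,w\ra\,d\kappa$. For $\kappa\in K_{\tau/2}$ we have
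$$a_\tau\kappa a_\tau=(a_\tau na_{-\tau})\,a_{2\tau+s(\kappa)}m\,(a_{-\tau}n^-a_\tau),$$
and the outer factors lie within $O(e^{-\tau/2})$ of the identity. By Lemma \ref{ode}, the integrand is then
$$\la Fe^{-(\tau+s(\kappa))\alpha}a_\tau\Pi_MEv,w\ra+O(e^{-c\tau}).$$
The complement of $K_{\tau/2}$ contributes $O(e^{-c\tau})$ both to the integral and to $\mathbf c(\alpha)$. So the integral equals $\la e^{-(t-\tau)\alpha}a_\tau\Pi_MEv,w\ra+O(e^{-c\tau})$. Apply Lemma \ref{ode} once more.
\end{proof}

\subsection{Comparison with the heat kernel.}
From now until the end of section 6, let $X$ be as in Theorem \ref{main}. Distances between points of $\Gamma\ba G$ are measured between their images in $X$.

Balls of radius $r\ge1$ have volume $\asymp r^d$. By Coulhon and Saloff-Coste \cite{CS}, $X$ satisfies the parabolic Harnack inequality. Consequently (see \cite[Ch.~5]{SC}), we have $\int p_t(x,y)\,dy=1$ and, for some $\theta>0$,
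\begin{align}
&p_t(x,y)\ll\operatorname{vol}(B(x,\sqrt t))^{-1}e^{-c\,d(x,y)^2/t}&&(t>0),\label{H1}\\
&p_t(x,y)\gg_Ct^{-d/2}&&(t\ge1,\ d(x,y)\le C\sqrt t),\label{H2}\\
&|p_t(x,y)-p_t(x',y)|\ll\big(d(x,x')/\sqrt t\big)^\theta\,t^{-d/2}&&(t\ge1).\label{H3}
\end{align}

\begin{cor}\label{edge}
Let $t\to\infty$, $1\le r\le t^{1/10}$ and $t'=t+O(r)$. Let $v,w$ be smooth probability densities on $\Gamma\ba G$, supported within distance $O(r)$ of $y$ and $x$ respectively, with $\|v\|_{(l)}\|w\|_{(l)}\le e^{O(r)}$. Then, uniformly in $x$ and $y$,
$$\la a_tv,w\ra=p_{t'}(x,y)+o(t^{-d/2}).$$
\end{cor}
\begin{proof}
Apply Proposition \ref{sph} with $\tau=t^{1/4}$; its error is $o(t^{-d/2})$. Since $\lambda/D\le\alpha(\lambda)=\lambda/D+O(\lambda^2)$, we have
$$|F(\lambda)-e^{-t'\lambda/D}|\ll\frac\tau t\,e^{-t\lambda/4D}\qquad(\lambda\ge0).$$
The functions $v'=\Pi_Ka_\tau v$ and $w'=\Pi_Ka_{-\tau}w$ are probability densities on $X$. So \eqref{H1} gives
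$$|\la(F(\Delta)-e^{-t'\Delta/D})v',w'\ra|\ll\frac\tau t\,\|e^{-t\Delta/8D}v'\|_2\|e^{-t\Delta/8D}w'\|_2\ll\frac\tau t\,t^{-d/2}.$$
Finally, $v'$ and $w'$ are supported within $O(\tau)$ of $y$ and $x$, and \eqref{H3} applies.
\end{proof}

\section{Local mixing of all orders}

All asymptotic statements in this section refer to sequences. As the sequences are arbitrary, the statements are uniform in the auxiliary parameters.

\subsection{Integrals over trees.}
For a kernel $q$ on $\Gamma\ba G$, let $\|q\|_*$ be the larger of $\sup_x\int|q(x,y)|\,dy$ and $\sup_y\int|q(x,y)|\,dx$. As $t\to\infty$, we write $q\approx p_t$ if
$$q\ge0,\qquad\int q(x,y)\,dy=\int q(x,y)\,dx=1,\qquad\sup|q-p_t|=o(t^{-d/2}).$$
This implies $\|q-p_t\|_*\to0$. Indeed $\int|q-p_t|\,dy=2\int(p_t-q)_+\,dy$, and by \eqref{H1} all but an arbitrarily small part of the mass of $p_t(x,\cdot)$ lies in a ball of volume $O(t^{d/2})$. By \eqref{H3},
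\begin{equation}\label{shift}
q\approx p_t\ \text{ and }\ |h|+|h'|=o(\sqrt t)\quad\Longrightarrow\quad q(xh,yh')\approx p_t(x,y).
\end{equation}

Given a marked tree, kernels $q_e$ on its edges and points $x_i\in\Gamma\ba G$, define $Z(q;x_1,\dots,x_k)$ in the same way as $Z(\cT)$, using $q_e$ and $y_{z_i}=x_i$. For any cut $F$,
\begin{equation}\label{book}
|Z(q;x_1,\dots,x_k)|\le\prod_{e\in F}\sup|q_e|\ \prod_{e\notin F}\|q_e\|_* .
\end{equation}
To see this, bound the kernels on $F$ by their suprema, and integrate over each remaining component from its ends towards its marked vertex.

\begin{lem}\label{tree}
\begin{enumerate}
\item If the marked vertices are at mutual distance at least $2k$, then $Z(\cT)\asymp W(\cT)^{-d/2}$.
\item If all edge lengths tend to infinity and $q_e\approx p_{\ell(e)}$ for all $e$, then $Z(q;x_1,\dots,x_k)\sim Z(\cT)$, uniformly for $x_i$ in a compact set.
\end{enumerate}
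\end{lem}
\begin{proof}
Let $F$ be a cut maximizing $\prod_{e\in F}\ell(e)$; this product is $\asymp W(\cT)$. For $e\in F$, consider the path joining the marked vertices of the two components adjacent to $e$. Exchanging $e$ for another edge of this path gives a cut. So $e$ is a longest edge of the path, and in particular $\ell(e)\ge1$. The upper bound in (1) now follows from \eqref{book} and \eqref{H1}.

For the lower bound, restrict the integral by requiring $d(y_v,y_w)\le C\sqrt{\ell(e)}$ on every edge $e=\{v,w\}\notin F$. For large $C$, each such restriction keeps at least half of the mass of the kernel. The two ends of any $e\in F$ then lie within $O(\sqrt{\ell(e)})$ of $x_0$, so \eqref{H2} applies to it.

In (2) we may assume that all $x_i=x_0$, by \eqref{shift}. Replace the $q_e$ by the $p_{\ell(e)}$ one at a time. By \eqref{book}, each replacement costs $o(W(\cT)^{-d/2})$.
\end{proof}

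\subsection{Trees with long edges.}
\begin{prop}\label{markov}
Let $r\to\infty$. Consider trees with boundedly many vertices and with edge lengths in $[r^{20},r^C]$. Suppose that each vertex $v$ carries an element $g_v\in G$ and a function $\Phi_v$ such that
\begin{enumerate}
\item $d(g_vo,g_wo)$ equals the distance from $v$ to $w$ in the tree, up to $O(r)$;
\item either $\Phi_v\in C_c^\infty(\Gamma\ba G)$ and $S(\Phi_v)\le e^{O(r)}$, or $v$ has degree at least $2$ and $\Phi_v=1$.
\end{enumerate}
Then there are kernels $q_e\approx p_{\ell(e)}$ such that
$$\int\prod_vg_v\Phi_v\,dx=\int\prod_{e=\{v,w\}}q_e(y_v,y_w)\prod_v\Phi_v(y_v)\,dy_v+O(e^{-r}).$$
\end{prop}
\begin{proof}
We use induction on the number of vertices; for a single vertex there is nothing to prove. Let $w$ be a leaf, $e=\{v,w\}$ its edge, and $b=d(g_vo,g_wo)$. Multiply $g_w$ on the right by an element of $K$, and modify $\Phi_w$ accordingly, so that $g_wa_{-b}o=g_vo$. This is harmless by \eqref{shift}. By (1), every vertex $u\ne w$ satisfies
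$$\dep_{g_w}(g_uo)\ge(g_uo\,|\,g_vo)_{g_wo}\ge b-O(r).$$
Let $m=\lfloor b-Br\rfloor$, where $B$ is a large constant. Apply Corollary \ref{prune} to the compactly supported factors. It replaces $g_w\Phi_w$ by
$$g_wa_{-m}\sT^m\Phi_w=g_vh\sT^m\Phi_w,\qquad h:=g_v^{-1}g_wa_{-m},\quad|h|\le Br+1,$$
with an error $e^{O(r)-cBr}=O(e^{-r})$.

Let $B'$ be a constant much larger than $B$. Let $\beta$ be a smooth symmetric probability density on $G$, supported within $e^{-B'r}$ of the identity, with $C^l$ norm $e^{O(r)}$. We also write $\beta$ for the corresponding averaging operator, and $\beta_x(y)$ for its kernel on $\Gamma\ba G$. With a further error $O(e^{-r})$, we may replace $h\sT^m$ by $\mathsf Q:=\beta h\sT^m\beta$.

The operator $\mathsf Q$ is an average of translations. So its kernel is non-negative and has both marginals equal to $1$. Explicitly, the kernel is
$$q_e(x,y)=\int_N\rho_m(n)\,\la a_m\beta_y,(hn)^{-1}\beta_x\ra\,dn .$$
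As the injectivity radius is bounded below, $\|\beta_x\|_{(l)}\le e^{O(r)}$ uniformly in $x$. Since $m=\ell(e)+O(r)$, Corollary \ref{edge} shows that $q_e\approx p_{\ell(e)}$.

Now delete $w$, and replace $\Phi_v$ by $\Phi_v\cdot\mathsf Q\Phi_w$. This function is compactly supported, and its norm $S$ is at most $e^{O(r)}$ by Lemma \ref{T}. The induction hypothesis finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
The estimate for $Z(\cT)$ is Lemma \ref{tree}(1). By multilinearity and approximation from above and below, we may assume that the $\psi_i$ are smooth, non-negative and non-zero. We use induction on $k$. The case $k=1$, in which $Z(\cT)=1$, is trivial.

\smallskip\noindent{\bf Step 1: clusters.}
One of the $2k$ disjoint intervals $(\Lambda^{20^{-j-1}},\Lambda^{20^{-j}})$, $1\le j\le2k$, contains no edge length of $\cT$. Let $r$ be its left endpoint. Then $r\to\infty$ and $\Lambda\le r^C$. Every edge is either \emph{short}, of length at most $r$, or \emph{long}, of length at least $r^{20}$.

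Call the components left after deleting the long edges \emph{clusters}. A cluster is \emph{marked} if it contains some $z_i$. Contracting each cluster to a vertex gives a marked tree $\bar\cT$. It has at least one edge, because $r=o(\Lambda)$. Hence each cluster contains fewer than $k$ marked vertices. For a marked cluster $\cC$, let $\cT_\cC$ be the marked tree spanned by its marked vertices. Passing to a subsequence, we may assume that all combinatorial data are constant.

\smallskip\noindent{\bf Step 2: factorization of the correlation.}
For a marked cluster $\cC$, let $g_\cC$ be one of the $g_i$ with $z_i\in\cC$, and put
$$\Phi_\cC=\prod_{z_i\in\cC}g_\cC^{-1}g_i\psi_i .$$
This function is non-negative, is supported in a fixed compact set, and satisfies $S(\Phi_\cC)\le e^{O(r)}$.

An unmarked cluster $\cC$ contains the median of three marked vertices. Put $\Phi_\cC=1$, and choose $g_\cC$ so that $g_\cC o$ is a center of the corresponding triangle in $\tilde X$, that is, a point within $O(1)$ of its three sides.

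In a tree, the distance from $x$ to the median of $z,z',z''$ is the largest of $(z|z')_x$, $(z'|z'')_x$ and $(z|z'')_x$. The same formula holds for centers in $\tilde X$, up to $O(1)$. Applying it twice verifies hypothesis (1) of Proposition \ref{markov} for $\bar\cT$.

Since $I(g;\psi)=\int\prod_\cC g_\cC\Phi_\cC$, that proposition and Lemma \ref{tree}(2) give
$$I(g;\psi)=(1+o(1))\,Z(\bar\cT)\prod_{\cC\text{ marked}}\int\Phi_\cC\,dx+O(e^{-r}).$$
By the induction hypothesis, $\int\Phi_\cC\sim Z(\cT_\cC)\prod_{z_i\in\cC}\int\psi_i$. By Lemma \ref{tree}(1), $Z(\cT)\gg r^{-C}$. It therefore remains to show that
\begin{equation}\label{fact}
Z(\cT)=(1+o(1))\,Z(\bar\cT)\prod_{\cC\text{ marked}}Z(\cT_\cC)+O(e^{-cr}).
\end{equation}

\smallskip\noindent{\bf Step 3: factorization of $Z(\cT)$.}
In a marked cluster $\cC$, write $y_v=x_0h_v$ with $|h_v|=d(x_0,y_v)$. The product of the heat kernels on the edges of $\cC$ defines a measure $\mu_\cC$ on the tuples $(h_v)_{v\in\cC}$. By the semigroup property, its total mass is $Z(\cT_\cC)\ll1$.

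For $t\le r$, \eqref{H1} shows that the restriction of $p_t$ to $\{d(x,y)>r\}$ has supremum and $\|\cdot\|_*$ norm $O(e^{-cr})$. Apply \eqref{book} to the tree $\cC$, with a cut whose edges have length at least $1$. It follows that $|h_v|=O(r)$ for all $v\in\cC$, outside a set of $\mu_\cC$-measure $O(e^{-cr})$.

In an unmarked cluster $\cC$, let $y_\cC$ be the variable at one chosen vertex. The heat operator is convolution with a bi-$K$-invariant probability measure on $G$, namely the law of Brownian motion on $\tilde X$. So we can write $y_v=y_\cC h_v$, where $(h_v)_{v\in\cC}$ has a probability law $\mu_\cC$ independent of $y_\cC$. Brownian motion on $\tilde X$ travels a distance $O(r)$ in time $r$, except with probability $O(e^{-r})$. Hence $|h_v|=O(r)$ outside a set of measure $O(e^{-r})$.

For a long edge $e=\{v,w\}$, put $q^h_e(x,y)=p_{\ell(e)}(xh_v,yh_w)$. Then
$$Z(\cT)=\int Z(q^h;x_0,\dots,x_0)\prod_\cC d\mu_\cC(h),$$
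where the integrand is an integral over $\bar\cT$. By \eqref{book} it is always $O(1)$. When all $|h_v|=O(r)$, it is $(1+o(1))Z(\bar\cT)$, by \eqref{shift} and Lemma \ref{tree}(2). This proves \eqref{fact}, and the theorem. \qed

\section{Applications to abelian covers and configurations}

\begin{proof}[Proof of Theorem \ref{ab}]
Choose a measure-preserving Borel map from a precompact fundamental domain for the $\Z^d$-action on $\Gamma\ba G$ to $[0,1)^d$. Extend it equivariantly to $\iota:\Gamma\ba G\to\R^d$. By the local limit theorem for the heat kernel on abelian covers (\cite{Lo}, \cite{KoS}), there is a positive definite matrix $\Sigma$ such that
$$\sup_{x,y}|p_t(x,y)-\gamma_t(\iota(x)-\iota(y))|=o(t^{-d/2}),$$
where $\gamma_t$ is the centered Gaussian density of covariance $t\Sigma$. Thus $\gamma_t(\iota(x)-\iota(y))\approx p_t$. Put $\sigma=(\det\Sigma)^{1/d}$.

Let $g\to\infty$, and choose approximating trees $\cT$. Along a subsequence, each edge length is bounded or tends to infinity. Contracting the bounded edges only changes $C_0$, so we may assume that all edge lengths tend to infinity.

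By Lemma \ref{tree}(2), $Z(\cT)$ is asymptotic to the corresponding Gaussian integral over $\R^d$. That integral is the density at $0$ of the vector $(B_{z_i}-B_{z_1})_{i\ge2}$, where $B$ has independent increments of law $\gamma_{\ell(e)}$ along the edges. The covariance of this vector is $P\otimes\Sigma$, with $P_{ij}=(z_i|z_j)_{z_1}$. Hence
$$Z(\cT)\sim(2\pi\sigma)^{-d(k-1)/2}(\det P)^{-d/2}.$$

We have $\sum P_{ij}s_is_j=\sum_e\ell(e)s(e)^2$, where $s(e)$ is the sum of the $s_i$ over those $z_i$ which $e$ separates from $z_1$. The numbers $s(e)$ determine the $s_i$, so the least eigenvalue of $P$ tends to infinity. The matrix in the theorem is $P+O(1)$, and its determinant is therefore asymptotic to $\det P$. Theorem \ref{main} now gives the formula, and the case $k=2$ identifies $\sigma$ with the constant of Theorem \ref{op}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{horo}]
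For $i\ne j$ we have $d(u_{it}o,u_{jt}o)=2\log t+O(1)$. So the matrix of Gromov products has diagonal entries $2\log t+O(1)$ and other entries $\log t+O(1)$. Its determinant is asymptotic to $k(\log t)^{k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conf}]
Write the points as $g_io$, and take non-zero $\psi_i\ge0$ supported within distance $\epsilon$ of $x_0$. By Theorem \ref{main}, $I(g;\psi)>0$ once $L$ is large. If the integrand is positive at $\Gamma h$, then $d(hg_io,\Gamma o)<\epsilon$ for all $i$.
\end{proof}

\section{Multiple recurrence and the critical exponent}

We now prove Theorem \ref{star}. Write $\xi_i(t)=\kappa_ia_to$ with $\kappa_i\in K$.

\subsection{Groups with $\delta<D$.}
Choose $k$ with $k(D-\delta)>2\dim G$, and fix $R$. For $t\ge1$, consider the $k$-tuples of directions for which some $g\in G$ carries $o,\xi_1(t),\dots,\xi_k(t)$ into the $R$-neighborhood of $\Gamma o$. Multiplying $g$ by an element of $\Gamma$, we may assume $|g|\le R$. Increasing $R$ by a constant, we may take $g$ in an $e^{-2t}$-net of this compact set, which has $O(e^{2t\dim G})$ elements.

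For a fixed $g$, the admissible directions of each $\xi_i$ form a set of measure at most $e^{(\delta-D+o(1))t}$. So the measure of the set of tuples tends to zero exponentially in $t$. Therefore, for almost every tuple, no $R$ has the property in (2). This proves that (2) implies (1).

\subsection{Groups with $\delta$ close to $D$.}
Fix the rays. For $\delta\ge D/2$, the bottom of the spectrum of $\Delta$ is $\delta(D-\delta)$ (\cite{Su}, \cite{Cor}). We assume that this number is less than $\eta/24$, where $\eta>0$ will be chosen in terms of the rays only. No implied constant below depends on $\eta$ or $\Gamma$.

\smallskip\noindent{\bf Step 1: a bounded subsolution.}
Let $\mathcal E(f)=\int|\nabla f|^2-\eta\int f^2$. Take a non-zero $f\in C_c^\infty(X)$ with $\int|\nabla f|^2\le\frac\eta{24}\int f^2$. We use the standard dyadic truncation: for $j\in\Z$, put
$$U_j=\{|f|>2^j\},\qquad f_j=\min\big(1,(2^{-j}|f|-1)_+\big),\qquad A=\sum_j4^j\operatorname{vol}(U_j).$$
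Then $\int f^2\le3A$ and $\sum4^j\int|\nabla f_j|^2=\int|\nabla f|^2$. Since $f_j=1$ on $U_{j+1}$, we also have $\sum4^j\int f_j^2\ge A/4$. Hence $\sum4^j\mathcal E(f_j)\le-\eta A/8$, and some non-empty $U=U_j$ satisfies $\mathcal E(f_j)\le-\eta\operatorname{vol}(U)/8$. Rescale $dx$ so that $\operatorname{vol}(U)=1$.

Let $\phi$ minimize $\mathcal E$ over $\{\phi\in H_0^1(U):0\le\phi\le1\}$; a minimizer exists by Rellich's theorem. Then $\int\phi^2\ge1/8$ and $\int|\nabla\phi|^2\le\eta$. For $0\le\zeta\in C_c^\infty(X)$ and $s>0$,
$$\mathcal E(\phi)\le\mathcal E((\phi-s\zeta)_+)\le\mathcal E(\phi-s\zeta)+\eta s^2\int\zeta^2 .$$
Letting $s\to0$ gives $\Delta\phi\le\eta\phi$ on $X$, in the sense of distributions.

Let $v$ be the convolution of $\phi$ with a fixed bi-$K$-invariant probability density in $C_c^\infty(G)$, and put $\psi=v^2$. Then $0\le v\le1$, $\Delta v\le\eta v$ and $S(\psi)\ll1$. Moreover $\|gv-\phi\|_2\ll(1+|g|)\sqrt\eta$ for all $g\in G$. Define
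$$J(t_1,\dots,t_k)=\int\psi\prod_{i=1}^k\kappa_ia_{t_i}\psi\,dx .$$
By Jensen's inequality $\int\phi^{2k+2}\ge8^{-k-1}$, and hence
\begin{equation}\label{bottom}
J(t_1,\dots,t_k)\ge8^{-k-1}-O\big((1+\max t_i)\sqrt\eta\big).
\end{equation}

\smallskip\noindent{\bf Step 2: a mean value inequality.}
Let $\nu$ be the smaller root of $\nu(D-\nu)=2\eta$. Fix $x\in\Gamma\ba G$, and consider the function $w(na_to)=e^{\nu t}\psi(xna_t)$ on $\tilde X$. The Busemann function $t$ satisfies $|\nabla t|=1$ and $-\Delta t=D$. Therefore
$$-\Delta w\ge e^{\nu t}\big(-2\eta v^2+2|\nabla v|^2-4\nu v|\nabla v|+(\nu^2+D\nu)v^2\big)=2e^{\nu t}(|\nabla v|-\nu v)^2\ge0 .$$
So $w$ is subharmonic, and it is bounded on the horoball $\{t\le T\}$.

Stop Brownian motion started at $o$ when it first reaches the horosphere $\{t=T\}$, at a point $a_Tno$. Let $\omega_T$ be the law of $n\in N$, which does not depend on $x$. Optional stopping gives
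\begin{equation}\label{mean}
a_{-T}\psi\le e^{\nu T}\int_Nn\psi\,d\omega_T(n).
\end{equation}
The coordinate $t$ performs a one-dimensional Brownian motion with positive drift. Hence, outside an event of probability $O(e^{-T})$, both the stopping time and the distance travelled are $O(T)$. In particular $\|\log n\|\le e^{CT}$ outside a set of $\omega_T$-measure $O(e^{-T})$.

\smallskip\noindent{\bf Step 3: shortening the rays.}
Suppose that $t=t_1$ is the largest of the $t_i$. As the rays are distinct, $o$ and all the $\xi_i(t_i)$, $i\ge2$, have depth at least $t-O(1)$ behind $\kappa_1a_t$. Take $T=\vartheta t$, where $0<\vartheta<1$ is small in terms of $G$ and $k$. Then \eqref{mean} and Theorem \ref{leaf} give
$$J(t-T,t_2,\dots,t_k)\le e^{\nu T}\big(J(t,t_2,\dots,t_k)+O(e^{-ct})\big).$$
Assume $\eta$ is so small that $k\nu\le c/2$, and put $\tilde J=e^{\nu(t_1+\dots+t_k)}J$. We obtain
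$$\tilde J(t,t_2,\dots,t_k)\ge\tilde J((1-\vartheta)t,t_2,\dots,t_k)-O(e^{-ct/2}).$$

Repeat this, always shortening a longest ray, until all $t_i\le t_*$. The lengths at which a given ray is shortened form a geometric progression above $t_*$. So the total error is less than $8^{-k-2}$ if $t_*$ is large, independently of $\eta$. Now choose $\eta$ so small that \eqref{bottom} gives $J\ge2\cdot8^{-k-2}$ whenever all $t_i\le t_*$. We conclude that
$$J(t_1,\dots,t_k)\ge8^{-k-2}e^{-\nu(t_1+\dots+t_k)}>0\qquad\text{for all }t_i\ge0 .$$
Since $\psi$ has compact support, this proves the property in (2). In particular, (1) implies (2).

Finally, take all $t_i=t\to\infty$. The corresponding elements $g_t\in G$ can be chosen with $|g_t|\le R$, so a subsequence converges to some $g$. The points $g_t\xi_i(t)$ stay within $R$ of $\Gamma o$ and converge to $g\xi_i(\infty)$. Hence each $g\xi_i(\infty)$ lies in the limit set of $\Gamma$. \qed

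\begin{thebibliography}{99}
\bibitem{AN} J. Aaronson and H. Nakada, \emph{On multiple recurrence and other properties of ``nice'' infinite measure preserving transformations}, arXiv:1501.02719.
\bibitem{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020); arXiv:1701.00945.
\bibitem{CLM} M. Ceki\'c, T. Lefeuvre and S. Mu\~noz-Thon, \emph{Decay of correlations on Abelian covers of isometric extensions of volume-preserving Anosov flows}, arXiv:2603.06379.
\bibitem{Cor} K. Corlette, \emph{Hausdorff dimensions of limit sets I}, Invent. Math. 102 (1990).
\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Vari\'et\'es riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana 11 (1995).
\bibitem{Cow} M. Cowling, \emph{Sur les coefficients des repr\'esentations unitaires des groupes de Lie simples}, Lecture Notes in Math. 739, Springer, 1979.
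\bibitem{DNP} D. Dolgopyat, P. N\'andori and F. P\`ene, \emph{Asymptotic expansion of correlation functions for $\Z^d$ covers of hyperbolic flows}, arXiv:1908.11504.
\bibitem{FR} L. Flaminio and D. Ravotti, \emph{Abelian covers of hyperbolic surfaces: equidistribution of spectra and infinite volume mixing asymptotics for horocycle flows}, arXiv:2207.08263.
\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.
\bibitem{KS} A. Katok and R. Spatzier, \emph{First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity}, Publ. Math. IH\'ES 79 (1994).
\bibitem{Ka} A. Katsuda, \emph{Heat kernel and closed geodesic asymptotics for nilpotent coverings}, arXiv:2607.13890.
\bibitem{KoS} M. Kotani and T. Sunada, \emph{Albanese maps and off diagonal long time asymptotics for the heat kernel}, Comm. Math. Phys. 209 (2000).
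\bibitem{Lo} J. Lott, \emph{Remark about heat diffusion on periodic spaces}, Proc. Amer. Math. Soc. 127 (1999).
\bibitem{Ma} B. Marcus, \emph{The horocycle flow is mixing of all degrees}, Invent. Math. 46 (1978).
\bibitem{Mo} S. Mozes, \emph{Mixing of all orders of Lie groups actions}, Invent. Math. 107 (1992).
\bibitem{OP} H. Oh and W. Pan, \emph{Local mixing and invariant measures for horospherical subgroups on abelian covers}, Int. Math. Res. Not. 2019, no. 19; arXiv:1701.02772.
\bibitem{Ra} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987).
\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, 2002.
\bibitem{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).
\end{thebibliography}

\end{document}
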